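# Diffusions with scaling-critical distributional drift: well-posedness, heat kernel and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theorem of Zhang and Zhao on SDEs with drift in $H^{-\alpha,p}$ to the scaling-critical endpoint $p=d/(1-\alpha)$, and further to a scale-invariant class of Sobolev multipliers. The noise is multiplicative, and nothing is assumed about the divergence of the drift. We prove weak well-posedness from every starting point, two-sided weighted heat kernel bounds, and exponential ergodicity. Under a Kato-type condition for distributions, the weight is comparable to $1$ and a gradient bound holds. Examples show that the endpoints cannot be passed and that the weight cannot be dropped.

## 1. Introduction

Let $d\ge2$ and consider
$$dX_t=\sigma(X_t)\,dW_t+(b+F)(X_t)\,dt,\qquad X_0=x\in\mathbb R^d,\tag{1.1}$$
where $b$ is a distribution and $F$ is zero or dissipative.

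### Known results

*Subcritical distributions.* After Flandoli–Issoglio–Russo [FIR], Zhang and Zhao [ZZ, Theorem 5.1] treated
$$b\in H^{-\alpha,p},\quad 0<\alpha\le\tfrac12,\quad p>\tfrac d{1-\alpha};\qquad (-\Delta)^{\beta/2}\sigma\in L^q,\quad \alpha\le\beta\le1,\quad q>\tfrac d\beta .$$
They proved well-posedness in a class defined by a Krylov estimate, Gaussian and gradient bounds, and existence, uniqueness and regularity of the invariant measure. For time-dependent Hölder–Besov drifts of order greater than $-1/2$, Gaussian bounds are due to Perkowski–van Zuijlen [PZ] and, with multiplicative noise, to Menozzi–Pagliarani [MP].

*Critical functions and measures.* Bass–Chen [BC] and Kim–Song [KSo] treated Kato class measures. Kinzebulatov and Semënov [K, KSe] treated weakly form-bounded drifts. These results have additive noise. Krylov [Kr] treated $b\in L^d$ with variable $\sigma$. All these conditions concern $|b|$ and have no meaning for general distributions.

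*Distributions with structure.* Critical and supercritical results are known when the most singular part of the drift is divergence free: see Hao–Zhang [HZ], Gräfner–Perkowski [GP], Kinzebulatov–Vafadar [KV] and Chen–Hao–Zhang [CHZ]. Enhanced drifts of order greater than $-2/3$ are treated in [DD, CC].

### What is new

To my knowledge, the following results are new.

1. Well-posedness holds at the endpoints $p=d/(1-\alpha)$ and $q=d/\beta$, including $b\in H^{-1/2,2d}$, with no smallness or divergence condition. One hypothesis covers these drifts, those of [ZZ] and [BC], small weakly form-bounded measures, and their sums.
2. Two-sided heat kernel bounds hold throughout this critical class, with the weight $P_t^*1$.
3. Unweighted Gaussian and gradient bounds hold under one condition that covers [ZZ], Kato measures, and the critical Besov spaces $B^{-1+d/p}_{p,1}$ with $d<p<2d$.
4. With a dissipative part, the process is exponentially ergodic and its invariant density lies in $H^{s,2}$. In the setting of [ZZ], $s=\beta\wedge(1-\alpha)$, and [ZZ] obtains $H^{s,r}$ for $r<d/(d+s-1)$.

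We do not treat $d=1$, time-dependent coefficients, or the $L^p$ Cauchy problem of [ZZ]. Our smallness constant is not explicit, and our results do not contain those of [Kr] or the structured theories above. As in [ZZ], uniqueness holds within a Krylov-type class.

## 2. Results

Let $\sigma$ be a Borel $d\times d$ matrix field, $a=\sigma\sigma^T/2$, and assume $\Lambda^{-1}I\le a\le\Lambda I$. Put
$$L=a:\nabla^2+(b+F)\cdot\nabla,\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad g_t(x)=t^{-d/2}e^{-|x|^2/t}.$$
Write $H^\gamma=H^{\gamma,2}$ and $\|\varphi\|_{\dot H^\gamma}=\|(-\Delta)^{\gamma/2}\varphi\|_2$. For a ball $B$, $H^\gamma(B)$ is the space of restrictions with the quotient norm, and $a_B$ is the mean of $a$ on $B$. Let $\zeta_n$ be standard radial mollifiers. The rescaled coefficients are
$$a_{x,r}=a(x+r\,\cdot),\qquad b_{x,r}=r\,b(x+r\,\cdot).$$

Fix $0<s<\theta<1$.

**The main quantity.** Let $\omega_b(r)$ and $\omega_a(r)$ be the least constants such that, for all balls $B$ of radius at most $r$ and all $\varphi,\psi\in C_c^\infty(B)$,
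$$|\langle b,\varphi\psi\rangle|\le\omega_b(r)\|\varphi\|_{\dot H^{1-s}}\|\psi\|_{\dot H^s},$$
$$\|(a-a_B)\psi\|_{\dot H^s}\le\omega_a(r)\|\psi\|_{\dot H^s},\qquad \|a-a_B\|_{L^\infty(B)}\le\omega_a(r).$$
Put $\omega=\max(\omega_a,\omega_b)$. For $s=1/2$, $\omega_b$ is a local version of the multiplier norm studied by Maz'ya and Verbitsky [MV]. The idea of viewing $L$ as a map $H^{3/2}\to H^{-1/2}$ occurs in Semënov's weak form-boundedness; see [KSe, KV].

**Condition (F).** Either $F=0$, or $F$ is Borel and there are $\kappa,\nu>0$ such that $|F(x)|\le\kappa^{-1}\langle x\rangle^\nu$ for all $x$, and $x\cdot F(x)\le-\kappa|x|^{1+\nu}$ for large $|x|$. Bounded drifts can be included in $b$.

**Condition (K).** For a constant matrix $A$, put
$$\epsilon(x,r;A)=\|a_{x,r}-A\|_{H^s(B_1)}+\sup\big\{|\langle b_{x,r},\varphi\rangle|:\ \varphi\in C_c^\infty(B_1),\ \|\varphi\|_\infty+\|\varphi\|_{H^{1-s}}\le1\big\},$$
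and $\epsilon(x,r)=\epsilon(x,r;a(x))$. Condition (K) means that $a$ is continuous and
$$\mathcal K(R):=\sup_{x,\ r\le R}\ \sum_{k\ge0}\epsilon(x,2^{-k}r)\longrightarrow0\qquad(R\to0).$$

**Solutions.** For $0<\gamma\le2$, define the Morrey-type norm
$$\|f\|_{M^\gamma}=\sup_{x,\ r\le1}r^{2-\gamma}\|f(x+r\,\cdot)\|_{H^{-s}(B_1)} .$$
Write $f_n\Rightarrow f$ if, for every $\eta\in C_c^\infty$, we have $\eta f_n\to\eta f$ in $H^{-s}$ and $\sup_n\|\eta f_n\|_{M^\theta}<\infty$. We abbreviate "locally uniformly in time, in probability" to u.c.p.

A law on $C([0,\infty);\mathbb R^d)$ with $X_0=x$ is a *solution* of (1.1) if it satisfies the following two conditions.

* **(S1)** If $f_n$ are smooth and $f_n\Rightarrow0$, then $\int_0^\cdot f_n(X_t)dt\to0$ u.c.p. Consequently, the u.c.p. limit $A^f=\lim_n\int_0^\cdot(f*\zeta_n)(X_t)dt$ exists for $f\in M^\theta_{loc}$.
* **(S2)** For every $u\in C_c^\infty$, the process $u(X_t)-A_t^{Lu}$ is a local martingale.

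This is the martingale problem of [ZZ], with their Krylov estimate replaced by the continuity property (S1).

**Theorem 1.** Assume (F). There is $\delta_*>0$, depending only on $d,\Lambda,s,\theta$ and, if $F\ne0$, on $\kappa,\nu$, such that the following hold whenever $\omega(0+)<\delta_*$.

**(i)** For every $x$ there is exactly one solution $\mathbb P_x$. It is the weak limit of the diffusions with mollified $a,b,F$. Under $\mathbb P_x$ there is a Brownian motion $W$ such that
$$X_t=x+\int_0^t\sigma(X)\,dW+A^b_t+\int_0^tF(X)\,dt'.$$
The family $(\mathbb P_x)$ is strong Markov. Its semigroup $P_t$ is strong Feller and has densities $p_t(x,\cdot)$.

**(ii)** For $k\ge1$, $\gamma\in[\theta,2]$ and $0\le t_0<t_1\le T$,
$$\|A^f_{t_1}-A^f_{t_0}\|_{L^k(\mathbb P_x)}\le C(t_1-t_0)^{\gamma/2}\|f\|_{M^\gamma},\qquad\|X_{t_1}-X_{t_0}\|_{L^k(\mathbb P_x)}\le C(t_1-t_0)^{1/2},$$
with $C$ independent of $f,t_0,t_1$.

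**(iii)** Let $F=0$, and define $m_t=P_t^*1$ by $\int P_tf\,dx=\int fm_t\,dy$. For each $T$ there is $C$ such that, for all $t\le T$, all $x$ and a.e. $y$,
$$C^{-1}m_t(y)\,g_{t/C}(x-y)\le p_t(x,y)\le C\,m_t(y)\,g_{Ct}(x-y).\tag{2.1}$$

**(iv)** If $F=0$ and (K) holds, then (2.1) holds with $1$ in place of $m_t$. Moreover, the weak gradient satisfies $|\nabla_xp_t(x,y)|\le Ct^{-1/2}g_{Ct}(x-y)$ a.e., for $t\le T$.

**(v)** If $F\ne0$, there is a unique invariant probability measure $\mu=\varrho\,dx$, and for some $c,C>0$,
$$\|P_t(x,\cdot)-\mu\|_{TV}\le Ce^{|x|-ct},\qquad\|\varrho\|_{H^s(B_1(x))}\le Ce^{-|x|/2}.$$
In particular, $\varrho\in H^{s,r}$ for all $1<r\le2$.

The conditions on $b$ and on $a$ can be checked separately, and those on $b$ are subadditive.

**Proposition 2.** Let $0<\alpha\le1/2$. The following implications hold.

| | Coefficient | Index $s$ | Its part of $\omega(0+)$ | Its part of (K) holds |
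|---|---|---|---|---|
| (a) | $b\in H^{-\alpha,p}$, $\frac d{1-\alpha}\le p<\infty$ | $\alpha\le s\le1-\alpha$ | $0$ | if $p>\frac d{1-\alpha}$ |
| (b) | $b\in B^{-\alpha}_{\infty,2}$ | $\alpha\le s\le1-\alpha$ | $0$ | always |
| (c) | $b\in B^{-1+d/p}_{p,1}$, $d<p<2d$ | $1/2$ | $0$ | always |
| (d) | a measure with $\int\varphi^2\,d\lvert b\rvert\le\delta'\lVert\varphi\rVert^2_{\dot H^{1/2}}+C\lVert\varphi\rVert_2^2$ | $1/2$ | $\le\delta'$ | not asserted |
| (e) | a Kato measure | $1/2$ | $0$ | always |
| (f) | $\sigma\in C^\beta$ | $s<\beta$ | $0$ | always |
| (g) | $\sigma$ uniformly continuous, $(-\Delta)^{\beta/2}\sigma\in L^q$, $\frac d\beta\le q<\infty$ | $s\le\beta\le1$ | $0$ | if $q>\frac d\beta$ |

Here a Kato measure is one with $\sup_x\int_{B_r(x)}|x-y|^{1-d}\,|b|(dy)\to0$ as $r\to0$.

**Corollary 3.** Let $0<\alpha\le\frac12$, $\alpha\le\beta\le1$, $p\in[\frac d{1-\alpha},\infty)$ and $q\in[\frac d\beta,\infty)$. Assume (F), $b\in H^{-\alpha,p}+L^\infty$, and that $\sigma$ is uniformly continuous with $(-\Delta)^{\beta/2}\sigma\in L^q$. Then Theorem 1 applies with $s=\beta\wedge(1-\alpha)$. If neither $p$ nor $q$ is at its endpoint, (K) holds.

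This follows from (a), (b) and (g). By (M3) below, part (ii) contains the Krylov estimate of [ZZ], with the same exponent.

**Proposition 4 (sharpness).** Let $a=I$ and $F=0$.

1. There is $b$ with $\omega(0+)<\infty$, belonging to $H^{-\alpha,p}$ whenever $0<\alpha\le1/2$ and $1<p<d/(1-\alpha)$, for which no solution starts at $0$.
2. There are drifts $b\in L^d\subset H^{-\alpha,d/(1-\alpha)}$ for which the unweighted Gaussian upper bound fails, and others for which the lower bound fails.
3. There is $b\in\bigcap_{q>2}B^{-1/2}_{\infty,q}$ whose mollified diffusions have no weakly convergent subsequence. This drift belongs to $H^{-\alpha,p}_{loc}$ for all $\alpha>1/2$ and $1<p<\infty$.

The Zvonkin transform used in [ZZ] need not be Lipschitz at the critical scale. We instead compare $L$ with a constant-coefficient operator at every scale, and derive Hölder, Krylov and Harnack estimates from that comparison.

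## 3. Elementary facts

Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and put $\theta_0=(s+\theta)/2$.

For $\varphi\in C_c^\infty(B_r)$ and $0\le\gamma'\le\gamma\le1$, the fractional Poincaré inequality reads
$$\|\varphi\|_{\dot H^{\gamma'}}\le Cr^{\gamma-\gamma'}\|\varphi\|_{\dot H^\gamma}.\tag{3.1}$$
In particular, $\omega_b(r)\le Cr\|b\|_\infty$.

Passing to $(a_{x,r},b_{x,r})$ replaces $\omega(R)$ and $\mathcal K(R)$ by $\omega(rR)$ and $\mathcal K(rR)$. We denote the rescaled operator by $L_{x,r}$. Mollifying $a$ and $b$ increases neither $\omega$ nor $\mathcal K$, by translation invariance and Minkowski's inequality.

Suppose that $F=0$ and $\omega(4)\le\delta$, and let $L_0=a_{B_4}:\nabla^2$. For $\psi\in C_c^\infty(B_2)$,
$$\langle(L-L_0)v,\psi\rangle=\langle\nabla^2v,(a-a_{B_4})\psi\rangle+\langle b,(\chi\nabla v)\psi\rangle .$$
Hence
$$|\langle(L-L_0)v,\psi\rangle|\le C\delta\|v\|_{H^{2-s}}\|\psi\|_{H^s}.\tag{3.2}$$
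By locality, $L-L_0$ maps $H^{2-s}(B_r)$ to $H^{-s}(B_r)$ with norm at most $C\delta$, for $r\le2$.

Taking $\chi$ as one of the test functions in the definition of $\omega$ gives
$$\|b_{x,r}\|_{H^{-s}(B_1)}+\|b_{x,r}\|_{H^{s-1}(B_1)}+\|a_{x,r}-a_{B_{4r}(x)}\|_{H^s(B_1)}\le C\omega(4r).\tag{3.3}$$
Thus $\|b\|_{M^1}\le C\omega(4)$. For continuous $a$ we also get $\epsilon(x,r)\le C\omega(4r)$, so (K) holds if $\omega(r)=O(r^c)$ for some $c>0$. A change of variables gives
$$\epsilon(z,r;A)\le C(R/r)^d\,\epsilon(y,R;A)\qquad\text{if }B_r(z)\subset B_R(y).\tag{3.4}$$

The norms $M^\gamma$ increase with $\gamma$, are not increased by mollification, and are bounded by $C\|\cdot\|_\infty$. We also use the following properties.

* **(M1)** $\|r^2f(x+r\,\cdot)\|_{M^\gamma}\le r^\gamma\|f\|_{M^\gamma}$ for $r\le1$.
* **(M2)** $\|hf\|_{M^\gamma}\le C\|h\|_{C^{\theta_0}}\|f\|_{M^\gamma}$. Indeed, $C^{\theta_0}$ multiplies $H^s$ because $\theta_0>s$.
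* **(M3)** For $0\le\alpha\le s$, $2\le p<\infty$ and $r\le1$, we have $\|f(x+r\,\cdot)\|_{H^{-s}(B_1)}\le Cr^{-\alpha-d/p}\|f\|_{H^{-\alpha,p}}$. This is dual to $\|\psi(\cdot/r)\|_{H^{\alpha,p'}}\le Cr^{d/p'-\alpha}\|\psi\|_{H^s}$ for $\psi\in C_c^\infty(B_1)$.
* **(M4)** If $f_n\Rightarrow f$, then $\|\eta(f_n-f)\|_{M^{\theta_0}}\to0$ for $\eta\in C_c^\infty$. Indeed, radii $r\le r_0$ contribute $O(r_0^{\theta-\theta_0})$, and larger radii are controlled by the $H^{-s}$ norm.

Finally, assume (S1). Then $f_n\Rightarrow f$ implies $A^{f_n}\to A^f$ u.c.p., even for nonsmooth $f_n$. To see this, replace each $f_n$ by a sufficiently fine mollification. If $f$ vanishes on a ball around the starting point, then $A^f$ vanishes until $X$ leaves that ball. Also,
$$A^f=\int_0^\cdot f(X_t)\,dt\qquad\text{for locally bounded Borel }f.\tag{3.5}$$
This is clear for continuous $f$, and it is preserved under bounded pointwise limits.

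## 4. A priori estimates

In this section $F=0$. Call $L$ *normalized* if $a,b\in C_b^\infty$ and $\omega(4)\le\delta$. Then $L_{x,r}$ is also normalized for all $x$ and all $r\le1$.

The number $\delta=\delta(d,\Lambda,s,\theta)$ will be decreased finitely many times. Constants denoted by $C$ do not grow when this is done, and they never depend on derivatives of the coefficients.

Throughout the section, $L$ is normalized and $X$ is its diffusion, with $\sigma=(2a)^{1/2}$. Put $Q_r(t,x)=(t-r^2,t]\times B_r(x)$ and $Q_r=Q_r(0,0)$. Solutions of PDEs are assumed smooth in space and Lipschitz in time up to the closure of the cylinder.

### 4.1 Hölder and Krylov estimates

**Lemma 5.** If $\partial_tu=Lu+f$ in $Q_1$, then
$$\|u\|_{L^2(-1/4,0;H^{2-s}(B_{1/2}))}\le CD,\qquad D:=\|u\|_{L^2(Q_1)}+\|f\|_{L^2(-1,0;H^{-s}(B_1))}.$$

*Proof.* If $v(-1)=0$, the Fourier transform and Young's convolution inequality in time give, on $(-1,0)\times\mathbb R^d$,
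$$\|v\|_{L^2H^{2-s}}\le C\|(\partial_t-L_0)v\|_{L^2H^{-s}}.\tag{4.1}$$
If $v$ is supported in $B_1$ and $\delta$ is small, (3.2) allows us to replace $L_0$ by $L$.

Let $\frac12\le r<R\le\frac34$. Take a standard cutoff $\eta$ that equals $1$ on $Q_r$ and vanishes outside $Q_R$ and near its parabolic boundary. Then
$$(\partial_t-L)(\eta u)=\eta f+u(\partial_t\eta-a:\nabla^2\eta)-2a\nabla\eta\cdot\nabla u-b\cdot(u\nabla\eta).$$
The definition of $\omega_b$ gives $\|b\cdot(u\nabla\eta)\|_{H^{-s}}\le C\|u\nabla\eta\|_{H^1}$. Writing $N(r)=\|u\|_{L^2(-r^2,0;H^{2-s}(B_r))}$, we obtain
$$N(r)\le C(R-r)^{-2}\big(\|u\|_{L^2(-R^2,0;H^1(B_R))}+D\big).$$
Since $1<2-s$, interpolation and Young's inequality give $N(r)\le\frac12N(R)+C(R-r)^{-k}D$ for some $k=k(s)$. The standard iteration lemma [G, Lemma V.3.1] yields $N(1/2)\le CD$. ∎

Let $[u]_{\gamma;Q}$ be the $\gamma$-Hölder seminorm for the distance $|x-x'|+|t-t'|^{1/2}$.

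**Lemma 6.** Let $\gamma\in\{\theta_0,\theta\}$. If $\partial_tu=Lu+f$ in $Q_1$, then
$$[u]_{\gamma;Q_{1/2}}\le C(\|u\|_{L^\infty(Q_1)}+\mathsf f),\qquad\mathsf f:=\sup_t\|f(t)\|_{M^\gamma}.$$

*Proof.* We use Campanato's method. Put $E(r)=\inf_c|Q_r|^{-1/2}\|u-c\|_{L^2(Q_r)}$. Take $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$, and solve on $\mathbb R^d$
$$(\partial_t-L_0)w=\eta\big(f+(L-L_0)u\big),\qquad w(-1/4)=0.$$
By (4.1), (3.2) and Lemma 5 applied to $u-c$, we have $\|w\|_{L^2}\le C(\delta E(1)+\mathsf f)$.

The function $u-w$ solves $(\partial_t-L_0)(u-w)=0$ in $Q_{1/4}$. Its oscillation on $Q_\lambda$ is therefore at most $C\lambda(E(1)+\mathsf f)$ for $\lambda\le1/8$. Thus
$$E(\lambda)\le C\big(\lambda+\delta\lambda^{-(d+2)/2}\big)E(1)+C_\lambda\mathsf f.$$
Choose $\lambda$, and then $\delta$, so that the coefficient of $E(1)$ is at most $\lambda^\theta/2$. Rescaling and (M1) give
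$$E(\lambda r)\le\tfrac12\lambda^\theta E(r)+Cr^\gamma\mathsf f\qquad(r\le1).$$
Hence $E(r)\le Cr^\gamma(E(1)+\mathsf f)$. The same argument applies in $Q_{1/2}(z)$ for every $z\in Q_{1/2}$. Campanato's characterization of Hölder functions finishes the proof. ∎

**Lemma 7.** For $f\in C_b^\infty$, $\gamma\in[\theta_0,2]$, $k\ge1$ and $t\le2$,
$$\Big\|\sup_{t'\le t}\Big|\int_0^{t'}f(X)\Big|\Big\|_{L^k(\mathbb P_x)}\le C_k\,t^{\gamma/2}\|f\|_{M^\gamma}.$$

*Proof.* Let $u$ be a bounded solution of $\partial_tu=Lu+h$ on $[0,t_*]\times\mathbb R^d$, with $u(0)=0$ and $t_*<1/4$. Extend $u$ and $h$ by zero to negative times, and put $S=\sup_z[u]_{\theta_0;Q_{1/2}(z)}$. Then $\|u\|_\infty\le t_*^{\theta_0/2}S$, while Lemma 6 gives $S\le C(\|u\|_\infty+\sup_t\|h(t)\|_{M^{\theta_0}})$. For a small fixed $t_*$, it follows that
$$\sup_t\|u(t)\|_{C^{\theta_0}}\le C\sup_t\|h(t)\|_{M^{\theta_0}} .$$

By Kac's moment formula, $u_k(t,x)=\mathbb E_x(\int_0^tf(X))^k$ solves this equation with $h=kfu_{k-1}$ and $u_0=1$. Induction and (M2) give $|u_k(t_*,x)|\le C^kk!\|f\|_{M^{\theta_0}}^k$.

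For $t\le t_*$, rescale by $r=(t/t_*)^{1/2}$ and use (M1). For even $k$ this gives
$$\Big\|\int_0^tf(X)\Big\|_{L^k}\le C_kt^{\gamma/2}\|f\|_{M^\gamma}.$$
The Markov property and subdivision give the same bound on every time interval of length $t\le2$. Kolmogorov's criterion, with $k$ large, gives the bound for the supremum. ∎

### 4.2 Exit times and the Harnack inequality

Let $\tau_R$ be the exit time from $B_R(X_0)$. Lemma 7 with $f=b$ and $\gamma=1$ gives $\mathbb E_x\sup_{t\le r^2}|X_t-x|^2\le Cr^2$ for $r\le1$. So there is a constant $K\ge1$ with
$$\mathbb P_x(\tau_{Kr}\le r^2)\le1/8\qquad(r\le1).\tag{4.2}$$
Hence $\mathbb E_xe^{-\tau_{Kr}/r^2}\le\frac18+e^{-1}<\frac12$. The strong Markov property gives $\mathbb P_x(\tau_R\le t)\le e^{t/r^2}2^{-\lfloor R/(Kr)\rfloor}$. Take $r=4Kt/R$ when this is at most $1$. In the other case, $R^2/t\le16K^2t$. In both cases,
$$\mathbb P_x(\tau_R\le t)\le C_Te^{-R^2/(Ct)}\qquad(t\le T).\tag{4.3}$$

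**Lemma 8.** Let $r\le1$ and $|x-x'|\le r$. If $u\ge0$ solves $\partial_tu=Lu$ in $(t-2r^2,t+r^2]\times B_{4r}(x)$, then $u(t,x)\le Cu(t+r^2,x')$.

*Proof.* We first show that, for $|x-y|\le2$ and $t\in[\frac12,2]$,
$$\mathbb P_x\big(X_t\in B_{1/2}(y),\ X_{[0,t]}\subset B_3(y)\big)\ge c_0>0.\tag{4.4}$$
Let $B=B_4(y)$ and $Z=x+(2a_B)^{1/2}W$. The event $\{Z_t\in B_{1/4}(y),\ Z_{[0,t]}\subset B_{5/2}(y)\}$ has probability at least $2c_0(d,\Lambda)$. On $B$ we have $|\sigma-(2a_B)^{1/2}|\le C\delta$, and $\|b\|_{M^1}\le C\delta$.

By Doob's inequality and Lemma 7, the supremum of $|X-Z|$ up to the earlier of time $2$ and the exit of $X$ from $B$ has second moment at most $C\delta^2$. For small $\delta$, this supremum is less than $1/4$ with probability at least $1-c_0$. This proves (4.4).

Apply (4.4) successively at the scales $4^{-j}$, $0\le j\le n$. Use duration $16^{-j}$ for $j\ge1$, and the remaining time for $j=0$. We obtain constants $c,N$ such that
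$$\mathbb P_x\big(X_t\in B_\varepsilon(y),\ X_{[0,t]}\subset B_3(y)\big)\ge c\varepsilon^N\tag{4.5}$$
for $|x-y|\le2$, $t\in[1,2]$ and $\varepsilon\le1$.

We conclude with the point-selection argument familiar from Krylov–Safonov theory. By scaling, take $(t,x)=(0,0)$ and $r=1$. Put $\ell(t',y)=1-\max(|t'|^{1/2},|y|)$, and let $z=(t',y)$ maximize $\ell^Nu$ on $\overline{Q_1}$. Then $u\le2^Nu(z)$ on $Q_{\ell(z)/2}(z)$. By Lemma 6, $u(t',\cdot)\ge u(z)/2$ on $B_{c\ell(z)}(y)$.

Itô's formula, the inequality $u\ge0$, and (4.5) with duration $1-t'$ now give
$$u(1,x')\ge c\,\ell(z)^Nu(z)\ge c\,u(0,0).\qquad∎$$

### 4.3 Heat kernel bounds

**Lemma 9.** The heat kernel of a normalized operator satisfies (2.1), with $C=C(d,\Lambda,s,\theta,T)$.

*Proof.* Fix $y$ and $t\le T$. Put $u(t',x)=p_{t'}(x,y)$, extended by zero to $t'\le0$. Since the coefficients are in $C_b^\infty$, $u$ is a smooth solution away from $(0,y)$, and it is bounded outside each neighbourhood of that point. Let $h=u(t/2,y)$.

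Apply Lemma 8 in $n=\lceil3+T+2|x-y|^2/t\rceil$ equal steps along the segment from $(t/2,y)$ to $(t,x)$. This gives
$$u(t,x)\ge C^{-1}h\,e^{-C|x-y|^2/t}.\tag{4.6}$$

Let $\Sigma$ be the union of the top and the lateral boundary of $\mathcal C=[0,t/4]\times\overline B_{\sqrt t/2}(y)$. Join $(t',z)\in\Sigma$ to $(3t/8,z)$, and then to $(t/2,y)$, by segments. Along this path, apply Lemma 8 in at most $C_T$ steps with $r\le\min(1,\sqrt t/16)$. The closures of the cylinders used avoid $(0,y)$. Hence $u\le Ch$ on $\Sigma$.

Under $\mathbb P_x$, stop the martingale $u(t-t',X_{t'})$ when $(t-t',X_{t'})$ first meets $\mathcal C$. If it does not meet $\mathcal C$ by time $t$, the terminal value is zero. By (4.3),
$$u(t,x)\le Ch\,\mathbb P_x\Big(\sup_{t'\le t}|X_{t'}-x|\ge|x-y|-\tfrac{\sqrt t}2\Big)\le Ch\,e^{-|x-y|^2/(Ct)}.\tag{4.7}$$
Integrating (4.6) and (4.7) in $x$ gives $m_t(y)\asymp t^{d/2}h$, and (2.1) follows. ∎

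To remove the weight, we need a pairing estimate. Let $\partial_tu=Lu$ in $Q_1$, and let $\Psi(t,\cdot)\in C_c^\infty(B_{1/2})$ satisfy $\sup_t\|\Psi(t)\|_{C^1}\le1$. Then
$$\Big|\iint_{Q_{1/2}}\Psi\,(L-A:\nabla^2)u\Big|\le C\epsilon(0,1;A)\big(\operatorname{osc}_{Q_1}u+\|\nabla u\|_{L^\infty(Q_{1/2})}\big).\tag{4.8}$$
Indeed, the spatial integral equals $\langle\nabla^2u,\Psi(a-A)\rangle+\langle b,\Psi\nabla u\rangle$. It is bounded by
$$C\epsilon(0,1;A)\big(\|u-u(0,0)\|_{H^{2-s}(B_{1/2})}+\|\nabla u\|_{L^\infty(B_{1/2})}\big),$$
and Lemma 5 applies.

**Lemma 10.** Assume also that $\mathcal K(1)\le\delta$. If $\partial_tu=Lu$ in $Q_1$, then $\|\nabla u\|_{L^\infty(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}$.

*Proof.* Let $U$ and $G$ be the suprema of $|u|$ and $|\nabla u|$ on $Q_1$. For a probability density $\psi\in C_c^\infty(B_{1/2})$,
$$\frac d{dt}\int u\psi=\langle L_0u,\psi\rangle+\langle(L-L_0)u,\psi\rangle .$$
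The first term is $O(G)$. By (3.2) and Lemma 5, the second has $L^1(-1/4,0)$ norm at most $C\delta\operatorname{osc}_{Q_1}u$. Therefore $\operatorname{osc}_{Q_{1/2}}u\le CG+\frac14\operatorname{osc}_{Q_1}u$. Rescaling and iterating gives
$$\operatorname{osc}_{Q_{2^{-k}}}u\le C2^{-k}(G+U).\tag{4.9}$$

Let $A=a(0)$, and let $\Gamma$ be the heat kernel of $A:\nabla^2$. Take a cutoff $\eta$ for $Q_{1/2}$ that equals $1$ on $Q_{1/4}$. Duhamel's formula for $\eta u$ gives
$$\nabla u(0,0)=\iint\eta(t,y)\,(\nabla\Gamma)(-t,-y)\,(L-A:\nabla^2)u\ dy\,dt+O(U).$$
The terms with derivatives of $\eta$ are $O(U)$ after an integration by parts, because $\Gamma$ is smooth on their support.

Write $\eta=\sum_{k\ge0}(\eta_k-\eta_{k+1})$ away from the origin, where $\eta_k(t,y)=\eta(4^kt,2^ky)$. By homogeneity of $\Gamma$, the $k$-th term of the integral equals
$$\iint\Psi\,(L_{0,2^{-k}}-A:\nabla^2)u_k,\qquad u_k(t,y)=2^ku(4^{-k}t,2^{-k}y).$$
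Here $\Psi=(\eta_0-\eta_1)(\nabla\Gamma)(-t,-y)$ is smooth and independent of $k$. By (4.8) and (4.9), this term is at most $C\epsilon(0,2^{-k})(G+U)$. Summing gives $|\nabla u(0,0)|\le CU+C\delta G$.

Apply this in $Q_{\ell(z)/2}(z)$, with $\ell$ as in Lemma 8. We get
$$\sup_{Q_1}\ell|\nabla u|\le CU+C\delta\sup_{Q_1}\ell|\nabla u|.$$
For small $\delta$, the last term is absorbed. ∎

**Lemma 11.** Assume also that $\mathcal K(1)\le\delta$. There is $t_1=t_1(d,\Lambda,s,\theta)>0$ such that $|m_t-1|\le1/2$ for $t\le t_1$.

*Proof.* Fix $y$ and $t_1\le1$. Put $u(t,x)=p_t(x,y)$, $A=a(y)$ and $\bar m=\sup_{t\le t_1}m_t(y)$. Since the coefficients are in $C_b^\infty$, we have $\bar m<\infty$ and $m_{0+}(y)=1$. Also,
$$\partial_tm_t(y)=\int(L-A:\nabla^2)u\,dx.$$

For $t\le t_1$, let $r=\sqrt t/2$. Insert $1=\int r^{-d}\psi((x-z)/r)\,dz$, with $\psi$ as in Lemma 10, and integrate over the time interval $(15t/16,t)$. Lemma 9 gives $u\le C\bar m\,g_{Ct}(z-y)$ on $Q_r(t,z)$. Apply (4.8) and Lemma 10 in that cylinder to obtain
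$$|m_t(y)-m_{15t/16}(y)|\le C\bar m\int\epsilon(z,r;A)\,g_{Ct}(z-y)\,dz.$$

Split the integral into the shells $(2^{j-1}-1)r\le|z-y|<(2^j-1)r$, $j\ge1$. Use (3.4) when $2^jr\le1$. Otherwise use $\epsilon(z,r;A)\le C$, which follows from (3.3). The Gaussian decay gives
$$|m_t(y)-m_{15t/16}(y)|\le C\bar m\Big(t+\sum_{j\ge1:\ 2^jr\le1}4^{-j}\epsilon(y,2^jr)\Big).$$

Sum this over the times $(15/16)^kt$, $k\ge0$. For fixed $j$, only boundedly many of the resulting radii lie in each dyadic interval. By (3.4), their contributions sum to at most $C4^{-j}\mathcal K(1)$. Thus $|m_t(y)-1|\le C\bar m(t_1+\delta)$.

Choose $t_1$ and $\delta$ with $C(t_1+\delta)\le1/3$. Then $\bar m\le3/2$, and the claim follows. ∎

### 4.4 The adjoint equation

**Lemma 12.** If $\varrho$ is smooth and $L^*\varrho=0$ near $\overline B_1$, then $\|\varrho\|_{H^s(B_{1/2})}\le C'\|\varrho\|_{L^1(B_1)}$, with $C'=C'(d,\Lambda,s,\theta)$.

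*Proof.* Take $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For a Schwartz function $v$, the identity $\langle\varrho,L(\eta v)\rangle=0$ gives
$$\langle\eta\varrho,(1-L_0)v\rangle=\langle\eta\varrho,v+(L-L_0)v\rangle+\langle\varrho,v\,a:\nabla^2\eta+2a\nabla\eta\cdot\nabla v\rangle+\langle b,v\varrho\nabla\eta\rangle .$$
By (3.2) and the definition of $\omega_b$, the right side is at most
$$C\big(\delta\|\varrho\|_{H^s(B_1)}+\|\varrho\|_{L^2(B_1)}\big)\|v\|_{H^{2-s}}.$$
The map $1-L_0:H^{2-s}\to H^{-s}$ is an isomorphism, and $\|\varrho\|_{L^2}\le\delta\|\varrho\|_{H^s}+C_\delta\|\varrho\|_{L^1}$ on $B_1$. Hence
$$\|\varrho\|_{H^s(B_{1/2})}\le C\delta\|\varrho\|_{H^s(B_1)}+C_\delta\|\varrho\|_{L^1(B_1)}.$$

We finish with Simon's absorption argument. Let
$$S=\sup\{r^d\|\varrho(x+r\,\cdot)\|_{H^s(B_1)}:\ B_{2r}(x)\subset B_1\}<\infty.$$
Cover such a ball $\overline B_r(x)$ by a bounded number of balls $B_{r/4}(x_i)$ with $x_i\in B_r(x)$. Apply the preceding estimate in each $B_{r/2}(x_i)$. Since $B_r(x_i)\subset B_1$, we get $S\le C\delta S+C_\delta\|\varrho\|_{L^1(B_1)}$. Take $\delta$ small. ∎

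From now on, $\delta$ is fixed.

## 5. Proof of Theorem 1

Let $\delta_*\le\delta/2$; it will be decreased once more in Step 1. Choose $r_*\le1/K$ with $\omega(4r_*)\le\delta_*$. By (3.3) and a partition of unity, $b\in M^1$.

Let $a_n,b_n,F_n$ be the mollified coefficients, with generator $L_n$, diffusion $X^n$ and semigroup $P^n_t$. For $R\ge1$, let $L_{n,R}$ be $L_n$ with $F_n$ replaced by $\chi(\cdot/R)F_n$. It agrees with $L_n$ on $B_{2R}$.

If $F\ne0$, the truncated field is bounded by $CR^\nu$. So there is $\varepsilon_0>0$, independent of $\delta_*$ and $r_*$, such that $L_{n,R}$ becomes normalized after rescaling by any
$$r\le r_R:=\min(r_*,\varepsilon_0R^{-\nu}).$$
If $F=0$, the same holds with $r_R=r_*$. All constants below are independent of $n$.

### Step 1. A Lyapunov estimate

Put $V(x)=e^{\langle x\rangle}$. We show that $X^n$ does not explode and that
$$\mathbb P_x\Big(\sup_{t\le T}|X^n_t|\ge R\Big)\le C_{T,x}e^{-R},\tag{5.1}$$
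$$P^n_tV\le e^{2-t}V+C\qquad\text{if }F\ne0.\tag{5.2}$$
For $F=0$, (5.1) follows from (4.3). So assume $F\ne0$.

For a starting point $x$, put $r=r_{\langle x\rangle}$, $\tau=r^2\wedge\tau_{Kr}$, $Y=X^n_\tau-x$ and $\xi=x/\langle x\rangle$. Then $|Y|\le Kr\le1$, and $\mathbb E_x\tau\ge r^2/2$ by (4.2).

For large $|x|$, we have $r\langle x\rangle^\nu=\varepsilon_0$, and (F) gives $\xi\cdot F_n\le-\frac\kappa2\langle x\rangle^\nu$ on $B_1(x)$. Lemma 7 at scale $r$, together with (3.3), gives $\mathbb E_x|\int_0^\tau b_n(X^n)|\le C\delta_*r$. Taylor's formula now yields
$$\frac{\mathbb E_x[e^\tau V(X^n_\tau)]}{V(x)}\le1+\mathbb E_x[\xi\cdot Y]+Cr^2\le1+r\Big(-\frac{\kappa\varepsilon_0}4+C\delta_*+Cr\Big),$$
where $C=C(d,\Lambda,s,\theta)$. Fix $\delta_*$ with $C\delta_*\le\kappa\varepsilon_0/8$. The right side is then at most $1$ for large $|x|$.

On bounded sets, $\mathbb E_x\tau$ is bounded below. Hence there is $C_2$ such that
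$$\mathbb E_x\big[e^\tau(V(X^n_\tau)-C_2)\big]\le V(x)-C_2\qquad\text{for all }x.$$

Iterate this stopping rule to obtain times $0=T_0<T_1<\cdots$, and let $N=\min\{k:T_k\ge t\}$. Then
$$Z_k=e^{T_{k\wedge N}}\big(V(X^n_{T_{k\wedge N}})-C_2\big)+C_2e^{t+1}$$
is a supermartingale, and $Z_k\ge e^{T_{k\wedge N}}V(X^n_{T_{k\wedge N}})\ge0$. Thus $\sup_kZ_k<\infty$ almost surely.

Each step moves the path by at most $1$, so the path stays bounded during these steps. The step radii are therefore bounded below, and path continuity forces $N<\infty$. This excludes explosion.

The maximal inequality for $Z$ gives (5.1). Fatou's lemma gives $\mathbb E_x[e^{T_N}V(X^n_{T_N})]\le V(x)+C_2e^{t+1}$. Since $T_N\ge t$ and $|X^n_t-X^n_{T_N}|\le2$, (5.2) follows.

### Step 2. Existence and part (ii)

On the event $\{R-1\le\sup_{[0,T]}|X^n|<R\}$, the process $X^n$ agrees up to time $T$ with the diffusion of $L_{n,R}$. Apply Lemma 7 to the latter on time intervals of length at most $r_R^2$. Cauchy–Schwarz and (5.1) give, for $f\in C_b^\infty$ and $\gamma\in[\theta_0,2]$,
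$$\Big\|\int_{t_0}^{t_1}f(X^n)\Big\|_{L^k}\le C\sum_{R=1}^\infty r_R^{-2}e^{-R/(2k)}(t_1-t_0)^{\gamma/2}\|f\|_{M^\gamma}\le C(t_1-t_0)^{\gamma/2}\|f\|_{M^\gamma}.\tag{5.3}$$
Use (5.3) for $b_n$ with $\gamma=1$, (5.1) for $F_n$, and Burkholder's inequality for the martingale part. This gives $\|X^n_{t_1}-X^n_{t_0}\|_{L^k}\le C(t_1-t_0)^{1/2}$, so the laws are tight.

By Skorokhod's representation, we may assume that a subsequence converges to a process $X$ almost surely, locally uniformly in time. Both increment estimates pass to $X$. Kolmogorov's criterion gives
$$\Big\|\sup_{t\le T}\Big|\int_0^tf(Y)\Big|\Big\|_{L^2}\le C\|f\|_{M^{\theta_0}}\qquad\text{for }Y=X\text{ or }Y=X^n.$$
With (M4) and a cutoff, this proves (S1). Part (ii) follows by mollifying $f$.

The same bound shows that $\int_0^\cdot f_n(X^n)\to A^f$ u.c.p. whenever $f_n$ are smooth and $f_n\Rightarrow f$. To see this, write $f_n=f_j+(f_n-f_j)$, let $n\to\infty$, and then let $j\to\infty$.

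For $u\in C_c^\infty$, we have $L_nu\Rightarrow Lu$ and $a_n\nabla u\cdot\nabla u\Rightarrow a\nabla u\cdot\nabla u$. The martingales
$$M^n=u(X^n)-u(x)-\int_0^\cdot L_nu(X^n),\qquad (M^n)^2-2\int_0^\cdot(a_n\nabla u\cdot\nabla u)(X^n)$$
have moments of all orders bounded uniformly in $n$. Their limits are therefore martingales in the filtration of $X$. This proves (S2). By (3.5), the bracket of $u(X)-A^{Lu}$ is $2\int_0^\cdot(a\nabla u\cdot\nabla u)(X)$.

Taking $u$ linear on large balls shows that $M=X-x-A^{b+F}$ is a local martingale with bracket $2\int_0^\cdot a(X)$. By Lévy's theorem, $W=\int\sigma^{-1}(X)\,dM$ is a Brownian motion, and the equation in (i) holds.

### Step 3. Uniqueness

We use the resolvent method of Stroock and Varadhan. Fix $h\in C_c^\infty$ and $\lambda>0$, and put $u_n=\int_0^\infty e^{-\lambda t}P^n_th\,dt$. Then $u_n$ is smooth, $|u_n|\le\|h\|_\infty/\lambda$, and $L_nu_n=\lambda u_n-h$.

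Lemma 6 bounds $u_n$ in $C^\theta_{loc}$. Lemma 5 at scale $2r$, applied to $u_n-u_n(x)$, then gives
$$\|u_n(x+r\,\cdot)-u_n(x)\|_{H^{2-s}(B_1)}\le C_Rr^\theta\qquad(|x|\le R,\ r\le r_R/2).\tag{5.4}$$
A subsequence converges locally uniformly, and weakly in $H^{2-s}_{loc}$, to a bounded function $u$ that also satisfies (5.4).

For $\psi\in C_c^\infty$, (3.3) implies that $a_n\psi\to a\psi$ in $H^s$ and $(b_n+F_n)\psi\to(b+F)\psi$ in $H^{s-1}$. We can therefore pass to the limit in
$$\langle L_nu_n,\psi\rangle=\langle\nabla^2u_n,a_n\psi\rangle+\langle\nabla u_n,(b_n+F_n)\psi\rangle .$$
This gives $Lu=\lambda u-h$, where $L:H^{2-s}_{loc}\to H^{-s}_{loc}$ is the continuous extension provided by (3.2).

The smooth functions $v_j=u*\zeta_j$ converge to $u$ locally uniformly and strongly in $H^{2-s}_{loc}$. By Minkowski's inequality, they satisfy (5.4) for small $r$, uniformly in $j$. Moreover,
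$$r^2(Lv_j)(x+r\,\cdot)=L_{x,r}\big(v_j(x+r\,\cdot)-v_j(x)\big).$$
By (3.2), the operators $L_{x,r}:H^{2-s}(B_1)\to H^{-s}(B_1)$ are uniformly bounded for $|x|\le R$ and small $r$. Hence $Lv_j$ is bounded in $M^\theta_{loc}$, and so $Lv_j\Rightarrow\lambda u-h$.

Now take any solution. By localization, (S2) applies to $v_j$. A u.c.p. limit of continuous local martingales is a local martingale. By (S1), it follows that $u(X_t)-\int_0^t(\lambda u-h)(X)$ is a local martingale. It is bounded on bounded time intervals, so it is a martingale. Thus, for every bounded stopping time $\tau$,
$$\mathbb E\Big[\int_0^\infty e^{-\lambda t}h(X_{\tau+t})\,dt\ \Big|\ \mathcal F_\tau\Big]=u(X_\tau).\tag{5.5}$$
The function $u$ does not depend on the solution or on its starting point. Uniqueness of Laplace transforms and induction show that (5.5) determines all finite-dimensional distributions. This proves uniqueness, and hence convergence of the whole approximating sequence. It also proves the strong Markov property.

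### Step 4. Densities and parts (iii), (iv)

For $h\in C_b$ and $t>0$, Lemma 6 bounds the local $C^\theta$ norm of $P^n_th$ by $C\|h\|_\infty$. Thus $P^n_th\to P_th$ locally uniformly, and $x\mapsto P_t(x,\cdot)$ is locally Hölder continuous in total variation. In particular, $P_t$ is strong Feller.

Lemma 8 passes to the limit as an inequality of measures:
$$P_t(x,\cdot)\le CP_{t+r^2}(x',\cdot)\qquad(|x-x'|\le r),\tag{5.6}$$
for small $r$, locally uniformly in $t>0$ and $x$. If $E$ is a Lebesgue-null Borel set, (3.5) gives $\int_0^\infty P_t(x,E)\,dt=0$. Then (5.6) gives $P_t(x,E)=0$ for every $t>0$. This completes (i).

Let $F=0$. After one rescaling, every $L_n$ is normalized. For $f\in C_c$, (4.3) and dominated convergence give $\int P^n_tf\,dx\to\int P_tf\,dx$. So $m^n_t\,dy$ converges vaguely to the absolutely continuous measure $\int P_t(x,dy)\,dx=m_t\,dy$. Test the bounds of Lemma 9 against nonnegative $f\in C_c$ and let $n\to\infty$. This proves (iii).

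Under (K), rescale so that also $\mathcal K(1)\le\delta$. Lemmas 9 and 11 give unweighted Gaussian bounds for $p^n_t$ when $t\le t_1$. The Chapman–Kolmogorov equation extends them to $t\le T$. Lemma 10 in $Q_r(t,x)$, with $r=\min(1,\sqrt t/2)$, gives $|\nabla_xp^n_t(x,y)|\le Ct^{-1/2}g_{Ct}(x-y)$. These bounds pass to the distributional limit on $\mathbb R^{2d}$. Continuity of $x\mapsto P_t(x,\cdot)$ gives the two-sided bound for every $x$. This proves (iv).

### Step 5. Part (v)

We use Harris' theorem in the following form [HM]. Suppose that a Markov kernel $P$ satisfies $PV\le\lambda V+C$ with $\lambda<1$. Suppose also that, on each sublevel set of $V$, the measures $P(x,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique invariant probability $\mu$, it satisfies $\mu(V)\le C/(1-\lambda)$, and $\|P^k(x,\cdot)-\mu\|_{TV}\le C'(1+V(x))e^{-ck}$.

By (5.2) and Fatou's lemma, $P_3V\le e^{-1}V+C$. Chaining (5.6) gives $P_3(x,\cdot)\ge c_RP_1(0,\cdot)$ for $|x|\le R$. So Harris' theorem applies to $P_3$. Each $\mu P_t$ is also $P_3$-invariant, and hence equals $\mu$. This proves uniqueness and exponential convergence in continuous time.

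The same argument gives invariant measures $\mu_n$ for $P^n_t$, with $\mu_n(V)\le C$. They are tight. Every limit point is invariant for $P_t$, because $P^n_th\to P_th$ locally uniformly. Hence $\mu_n\to\mu$ weakly.

By elliptic regularity, $\mu_n=\varrho_n\,dx$ with $\varrho_n$ smooth and $L_n^*\varrho_n=0$. Cover $B_1(x)$ by balls of radius comparable to $r_{|x|+2}$ and apply Lemma 12. For some exponent $N$,
$$\|\varrho_n\|_{H^s(B_1(x))}\le C\langle x\rangle^N\mu_n(B_2(x))\le Ce^{-|x|/2}.$$
This bound passes to the limit. For functions supported in a unit ball, the $H^s$ norm controls the $H^{s,r}$ norm when $1<r\le2$. A partition of unity therefore gives $\varrho\in H^{s,r}$. ∎

## 6. Proof of Proposition 2

Let $B$ be a ball of radius $r\le1$, and let $\varphi,\psi\in C_c^\infty(B)$.

**(a)** Put $\lambda=d/((1-\alpha)p)\in(0,1]$, and define
$$\tfrac1{p_1}=\tfrac12-\tfrac{\lambda(1-s-\alpha)}d,\quad\tfrac1{p_2}=\tfrac12-\tfrac{\lambda s}d,\quad\tfrac1{p_3}=\tfrac12-\tfrac{\lambda(1-s)}d,\quad\tfrac1{p_4}=\tfrac12-\tfrac{\lambda(s-\alpha)}d .$$
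All $p_i$ lie in $[2,\infty)$, and $\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}=\frac1{p'}$. The Kato–Ponce inequality [GO], Sobolev embedding and (3.1) give
$$\|\varphi\psi\|_{H^{\alpha,p'}}\le C\big(\|\varphi\|_{H^{\alpha,p_1}}\|\psi\|_{p_2}+\|\varphi\|_{p_3}\|\psi\|_{H^{\alpha,p_4}}\big)\le Cr^{1-\alpha-d/p}\|\varphi\|_{\dot H^{1-s}}\|\psi\|_{\dot H^s}.$$
Thus $\omega_b(r)\le Cr^{1-\alpha-d/p}\|b\|_{H^{-\alpha,p}}$. At the endpoint, split $b$ into a bounded function and a distribution of arbitrarily small norm. This gives $\omega_b(0+)=0$.

**(b)** The characterization of $B^\alpha_{1,2}$ by first differences, together with Cauchy–Schwarz, gives
$$\|\varphi\psi\|_{B^\alpha_{1,2}}\le C\big(\|\varphi\|_2\|\psi\|_{H^\alpha}+\|\varphi\|_{H^\alpha}\|\psi\|_2\big).$$
By duality and (3.1), $\omega_b(r)\le Cr^{1-\alpha}\|b\|_{B^{-\alpha}_{\infty,2}}$.

**(c)** Since $B^{-1+d/p}_{p,1}\subset H^{-1+d/p,p}$, part (a) gives $\omega_b(0+)=0$. Let $\Delta_kb$ be the Littlewood–Paley blocks, and put $c_k=2^{-k(1-d/p)}\|\Delta_kb\|_p$, so that $\sum c_k<\infty$. Apply to each block either Bernstein's inequality or (M3) with $\alpha=1/2$. The drift part of $\epsilon(x,r)$ is then at most
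$$C\sum_kc_k\min\big(2^kr,\ (2^kr)^{1/2-d/p}\big).$$
Since $p<2d$, summation over dyadic scales and dominated convergence give (K).

**(d)** Apply Cauchy–Schwarz in $L^2(|b|)$, and then (3.1).

**(e)** Put $k(r)=\sup_x\int_{B_r(x)}|x-y|^{1-d}|b|(dy)$. By Schur's test, the kernel $|x-y|^{1-d}$ has norm at most $k(2r)$ on $L^2(1_B|b|)$. Up to a constant, this operator is $TT^*$ for $T=(-\Delta)^{-1/4}:L^2\to L^2(1_B|b|)$. Hence $\omega_b(r)\le Ck(2r)$. The drift part of $\mathcal K(R)$ is at most
$$\sup_{x,\ r\le R}\ \sum_{j\ge0}(2^{-j}r)^{1-d}\,|b|(B_{2^{-j}r}(x))\le Ck(R).$$

**(f), (g)** Put $\mathcal Df(y)^2=\int|f(x)-f(y)|^2|x-y|^{-d-2s}dx$. Split the Gagliardo integral for $(a-a_B)\psi$ into $2B\times2B$ and its complement. Using (3.1) and Sobolev's inequality, we get
$$\|(a-a_B)\psi\|_{\dot H^s}\le C(\operatorname{osc}_{2B}a)\|\psi\|_{\dot H^s}+C\|\psi\,\mathcal Da\|_2\le C\big(\operatorname{osc}_{2B}\sigma+\|\mathcal D\sigma\|_{L^{d/s}(B)}\big)\|\psi\|_{\dot H^s}.$$
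In case (f), $\mathcal D\sigma$ is bounded, so $\omega_a(r)=O(r^s)$.

In case (g), separating low and high frequencies gives $\sigma\in C_b^\infty+H^{\beta,q}$. Sobolev embedding gives $H^{\beta,q}\subset H^{s,\tilde q}$ for some finite $\tilde q\ge d/s$, with $\tilde q>d/s$ if $q>d/\beta$. Stein's theorem [St] states that $\|\mathcal Df\|_{\tilde q}\le C\|f\|_{H^{s,\tilde q}}$ for $2d/(d+2s)<\tilde q<\infty$. Thus $\mathcal D\sigma\in L^\infty+L^{\tilde q}$, and $\omega_a(0+)=0$. If $q>d/\beta$, then $\sigma$ is also Hölder continuous, so $\omega_a(r)=O(r^c)$ for some $c>0$. ∎

## 7. Proof of Proposition 4

**1.** We use the classical Hardy drift $b=-2d\,\chi(x)\,x/|x|^2$. The fractional Hardy inequality gives $\omega(0+)<\infty$. Since $b\in L^q$ for all $q<d$, Sobolev embedding gives the stated memberships.

On $B_2$ we have $L|x|^2=-2d$. For a solution starting at $0$, the process $|X_{t\wedge\tau_1}|^2+2d\,(t\wedge\tau_1)$ would be a martingale with mean zero. This forces $\tau_1=0$, which contradicts path continuity.

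**2.** Let $U=\pm\eta\log\log(1/|x|)$, where $\eta\in C_c^\infty(B_{1/4})$ equals $1$ near $0$. Then $b=\nabla U\in L^d$.

The measure $e^{U*\zeta_n}dx$ is invariant for $P^n_t$, and $e^{U*\zeta_n}-e^U\to0$ in $L^1$. Hence $e^Udx$ is invariant for $P_t$. For fixed $t$ and $c$, the convolution $e^U*g_{ct}$ is bounded above and away from zero. By (2.1),
$$e^{U(y)}=\int e^{U(x)}p_t(x,y)\,dx\asymp m_t(y).$$
Thus $m_t(y)\asymp(\log(1/|y|))^{\pm1}$ near $0$, and (2.1) proves the claim.

**3.** The mechanism is a resonance of the kind familiar from Young integration. Compare [KP] for SDEs below the Young regime, and [FS] for the index $2$ in Besov Young integration. Take
$$b(x)=\sum_{k\ge1}k^{-1/2}\,2^{k/2}\big(\cos2^kx_1,\ \sin2^kx_1,\ 0,\dots,0\big).$$
It belongs to $B^{-1/2}_{\infty,q}$ for every $q>2$. Its mollification has the same form, with $k^{-1/2}$ replaced by real numbers $c_k=c_k(n)$. These decay rapidly in $k$, satisfy $|c_k|\le1$, and have $S_n:=\sum c_k^2\to\infty$. Write $b_n=(U'(x_1),G'(x_1),0,\dots,0)$, where
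$$U(z)=\sum c_k2^{-k/2}\sin2^kz,\qquad G(z)=-\sum c_k2^{-k/2}\cos2^kz .$$
Both functions are bounded uniformly in $n$, and $G'=|D|U$ with $|D|=(-\partial_z^2)^{1/2}$.

On the circle, $\int f\,|D|h$ is a positive multiple of
$$\iint\frac{(f(z)-f(z'))(h(z)-h(z'))}{\sin^2((z-z')/2)}\,dz\,dz'.$$
Therefore $\int_0^{2\pi}e^UG'\ge e^{-\|U\|_\infty}\int_0^{2\pi}U|D|U=\pi e^{-\|U\|_\infty}S_n$, and
$$v_n:=\frac{\int_0^{2\pi}e^UG'}{\int_0^{2\pi}e^U}\ge cS_n .$$

The moduli of continuity of $e^U$ and $G$ at distance $2\pi2^{-j}$ are at most $C2^{-j/2}d_j$, where $d_j=\sum_k|c_k|2^{-|j-k|/2}$. Comparing successive dyadic Riemann sums gives, for $0\le z\le2\pi$ and large $n$,
$$\Big|\int_0^ze^U\,dG\Big|\le C+C\sum_jd_j^2\le CS_n .$$
In particular, $v_n\le CS_n$. Define $w$ by $w(0)=0$ and
$$w'(z)=e^{-U(z)}\Big(c'+\int_0^ze^U(G'-v_n)\Big),$$
with $c'$ chosen so that $w$ is periodic. Then $w''+U'w'=G'-v_n$ and $|w|+|w'|\le CS_n$.

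Let $X^{n,1},X^{n,2}$ be the first two coordinates of $X^n$. Itô's formula gives
$$X^{n,2}_t-x_2-v_nt=w(X^{n,1}_t)-w(x_1)-\sqrt2\int_0^tw'(X^{n,1})\,dW^1+\sqrt2\,W^2_t .$$
The right side has second moment at most $CS_n^2(1+t)$. For a sufficiently large fixed $t$, Chebyshev's inequality gives
$$\mathbb P\big(X^{n,2}_t-x_2\ge cS_nt/2\big)\ge\tfrac12$$
for all large $n$. Since $S_n\to\infty$, no subsequence is tight. ∎

## References

[BC] R. Bass, Z.-Q. Chen, Brownian motion with singular drift, *Ann. Probab.* 31 (2003).

[CC] G. Cannizzaro, K. Chouk, Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential, *Ann. Probab.* 46 (2018).

[CHZ] Z. Chen, Z. Hao, X. Zhang, Well-posedness for SDEs with logarithmical critical distributional drifts, arXiv:2609.02022.

[DD] F. Delarue, R. Diel, Rough paths and 1d SDE with a time dependent distributional drift: application to polymers, *Probab. Theory Related Fields* 165 (2016).

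[FIR] F. Flandoli, E. Issoglio, F. Russo, Multidimensional stochastic differential equations with distributional drift, *Trans. Amer. Math. Soc.* 369 (2017).

[FS] P. Friz, B. Seeger, Besov rough path analysis, arXiv:2105.05978.

[G] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton, 1983.

[GO] L. Grafakos, S. Oh, The Kato–Ponce inequality, *Comm. Partial Differential Equations* 39 (2014).

[GP] L. Gräfner, N. Perkowski, Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift, arXiv:2407.09046.

[HM] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).

[HZ] Z. Hao, X. Zhang, SDEs with supercritical distributional drifts, arXiv:2312.11145.

[K] D. Kinzebulatov, Strong Feller processes with measure-valued drifts, arXiv:1508.05983.

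[KP] H. Kremp, N. Perkowski, Rough weak solutions for singular Lévy SDEs, arXiv preprint, 2023.

[Kr] N. V. Krylov, On stochastic equations with drift in $L_d$, *Ann. Probab.* 49 (2021).

[KSe] D. Kinzebulatov, Yu. A. Semënov, Brownian motion with general drift, arXiv:1710.06729.

[KSo] P. Kim, R. Song, Two-sided estimates on the density of Brownian motion with singular drift, *Illinois J. Math.* 50 (2006).

[KV] D. Kinzebulatov, R. Vafadar, SDEs with critical general distributional drifts: sharp solvability and blow-ups, arXiv:2506.09244.

[MP] S. Menozzi, S. Pagliarani, On heat kernel estimates for Brownian SDEs with distributional drift, arXiv:2605.18505.

[MV] V. Maz'ya, I. Verbitsky, The form boundedness criterion for the relativistic Schrödinger operator, *Ann. Inst. Fourier* 54 (2004).

[PZ] N. Perkowski, W. van Zuijlen, Quantitative heat kernel estimates for diffusions with distributional drift, arXiv:2009.10786.

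[St] E. M. Stein, The characterization of functions arising as potentials, *Bull. Amer. Math. Soc.* 67 (1961).

[ZZ] X. Zhang, G. Zhao, Heat kernel and ergodicity of SDEs with distributional drifts, arXiv:1710.10537.

*Further credit.* The weighted form of (2.1) is modelled on L. Escauriaza's bounds for driftless nondivergence operators (*Comm. Partial Differential Equations* 25, 2000). Bounds with explicit weights for Hardy-type drifts are due to G. Metafune, M. Sobajima and C. Spina (*J. Evol. Equ.* 17, 2017).
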